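\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{Lipschitz sufficient statistics characterize piecewise exponential families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Darmois--Koopman--Pitman theorem says that only exponential families admit sufficient statistics of bounded dimension. Its rigorous versions for vector-valued statistics place regularity conditions on the densities. Hipp (1974) removed all such conditions for a real-valued, locally Lipschitz statistic. In this paper, we settle the same problem for statistics of every dimension. Suppose that $n$ independent observations, from a family of laws equivalent to Lebesgue measure on an open subset of the line, admit a locally Lipschitz sufficient statistic of dimension $k<n$. We prove that the family is piecewise exponential of order at most $k$: outside a closed null set, the log-likelihood ratios are linear combinations of $k$ locally Lipschitz functions, plus a free constant on each remaining interval. Conversely, every such family has a Lipschitz sufficient statistic of dimension $k+1$ for all $n$. The classical conclusion is therefore false in dimension two, even for infinitely differentiable statistics and continuous densities. It is true for location families and whenever the log-likelihood ratios are absolutely continuous. The condition $k<n$ cannot be relaxed, and Lipschitz continuity cannot be replaced by H\"older continuity of any order below one.
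\end{abstract}

\section{Introduction}

A sample from an exponential family can be reduced, without loss of information, to a vector whose length does not depend on the sample size. The converse goes back to \citet{Fisher1934}, \citet{Darmois1935}, \citet{Koopman1936} and \citet{Pitman1936}, and is a standard justification for the place of these families in statistics. Some hypothesis is needed, because a measurable function can store a whole sample in one real number. It is natural to place this hypothesis on the statistic, which the statistician chooses, and not on the unknown densities. This paper determines which models can be reduced when the only requirement is that the statistic be locally Lipschitz.

\subsection{Problem statement}

Let $\Omega\subset\R$ be a nonempty open set, and let $X_1,\ldots,X_n$ be independent with a common law from $\cP=\{P_\theta:\theta\in\Theta\}$. The index set $\Theta$ is arbitrary. Our only assumption on the model is that the support is fixed.

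\begin{assumption}\label{ass}
Every $P_\theta$ is equivalent to Lebesgue measure on $\Omega$.
\end{assumption}

Write $p_\theta$ for a Borel density of $P_\theta$. Fix a member $P_0$ of $\cP$ and put $f_\theta=\log(p_\theta/p_0)$. Sufficiency has its usual meaning. By the factorization theorem of \citet{HalmosSavage1949}, a Borel map $T:\Omega^n\to\R^k$ is sufficient if and only if, for every $\theta$, there is a Borel function $g_\theta$ with
\begin{equation}\label{eq:fact}
\sum_{i=1}^n f_\theta(x_i)=g_\theta\{T(x_1,\ldots,x_n)\}\qquad\text{for almost every }x\in\Omega^n .
\end{equation}
The factor common to all the densities has cancelled in \eqref{eq:fact}. The functions $f_\theta$ and $g_\theta$ are only measurable, and the exceptional set may depend on $\theta$.

For $k=1$ and $n\ge2$, \citet{Hipp1974} proved that a locally Lipschitz sufficient statistic forces a family on the real line to be exponential. The corresponding problem for $k\ge 2$ includes reductions as basic as the sample mean and variance: \emph{which families admit a locally Lipschitz sufficient statistic of dimension $k<n$?} To our knowledge, it has remained unanswered.

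\subsection{Our contributions}

\begin{enumerate}
\item We prove that, for all $n>k\geq1$, such a family is piecewise exponential of order at most $k$ (Theorem~\ref{thm:main}). No continuity, boundedness or differentiability of the densities is assumed. The regularity of the canonical statistic is part of the conclusion.

\item We prove the converse at the cost of one extra coordinate (Theorem~\ref{thm:converse}). This characterizes the families with locally Lipschitz sufficient statistics of bounded dimension, and determines the least dimension to within one when the order is positive. It also shows that Hipp's conclusion fails for every $k\ge2$.

\item We recover the classical conclusion, in every dimension, for absolutely continuous log-likelihood ratios and for location families with an arbitrary positive density (Corollaries~\ref{cor:ac} and~\ref{cor:loc}).

\item We show that the hypothesis on the statistic is sharp on the H\"older scale (Proposition~\ref{prop:holder}).
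\end{enumerate}

\subsection{Related works}

Existing rigorous versions of the theorem fall into two groups. The first assumes regular densities. It includes the work of \citet{Dynkin1951} and \citet{BarankinMaitra1963}. \citet{BNP1968} consider a continuous statistic and positive continuous densities, with the factorization holding at every point. They obtain an exponential family when $k=1$, and when $k>1$ provided that the densities are continuously differentiable; see \citet[Chapter~1, Theorem~6.18]{LehmannCasella1998}. \citet{Denny1970} treats real-valued statistics on arcwise connected spaces, and \citet{Denny1969} shows that Dynkin's theorem does not extend to Lipschitz densities. A factorization at every point is a stronger requirement than sufficiency, as Example~\ref{ex:cantor} below illustrates.

The second group works with the almost everywhere identity \eqref{eq:fact}. Continuity of $T$ is then not enough, since \citet{Denny1964} constructed a continuous real function on $\R^n$ that is one-to-one outside a null set. \citet{Brown1964} and \citet{Hipp1974} give conditions on a real-valued statistic that exclude such examples. Hipp's theorem is the closest earlier result to ours.

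Our proof borrows several standard ideas from analysis. The minors of a Lipschitz map form a divergence-free field. Multiplying such a field by a function of a conserved quantity is a simple case of the renormalization of \citet{DiPernaLions1989}. Improving measurability to boundedness and then to smoothness is the usual strategy for functional equations \citep{Jarai2005}. Finally, almost every translate of a singular measure is singular to it, an observation that goes back to \citet{WienerYoung1933}.

\subsection{Organization}

Section~\ref{sec:pe} defines piecewise exponential families. Section~\ref{sec:results} states the results and outlines the main argument. Section~\ref{sec:disc} concludes. All proofs are in the appendix.

\section{Piecewise exponential families}\label{sec:pe}

\subsection{Notation}

We write $|A|$ for Lebesgue measure, and ``a.e.'' always refers to this measure. A box is a product of bounded open intervals. The total variation norm of a signed measure $\mu$ is $\|\mu\|$. The family $\cP$ is \emph{exponential of order at most $r$} if the functions $f_\theta$ span a space of dimension at most $r$ modulo constants and null functions.

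\subsection{Definition and examples}

\begin{definition}\label{def:pe}
The family $\cP$ is \emph{piecewise exponential of order at most $r$} if there are an open set $U\subset\Omega$ with $|\Omega\setminus U|=0$ and a locally Lipschitz map $t:U\to\R^r$ such that, for every $\theta$ and every connected component $U_i$ of $U$,
\begin{equation}\label{eq:pe}
p_\theta(x)=p_0(x)\exp\{\eta(\theta)^\top t(x)+c_i(\theta)\}\qquad\text{for a.e. }x\in U_i,
\end{equation}
where $\eta(\theta)\in\R^r$ and $c_i(\theta)\in\R$. The least such $r$ is the \emph{piecewise order} of $\cP$.
\end{definition}

Given the interval in which it falls, an observation thus follows an exponential family. The natural parameter $\eta(\theta)$ is shared by all the intervals, while their probabilities are unrestricted.

\begin{example}[Reweighted normal laws]\label{ex:normal}
Take all densities on $\R$ that are proportional to $a_{\lfloor x\rfloor}\exp\{-(x-\mu)^2/(2\sigma^2)\}$, where $\mu$, $\sigma$ and the positive weights $(a_i)_{i\in\mathbb Z}$ are unknown. This family has piecewise order two, with $U=\R\setminus\mathbb Z$ and $t(x)=(x,x^2)^\top$.
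\end{example}

\begin{example}[Continuous densities]\label{ex:cantor}
Let $\gamma$ be the Cantor function, extended by constants to $\R$. Take all densities proportional to $\exp\{-x^2/2+\phi(\gamma(x))\}$ with $\phi\in C[0,1]$. These densities are positive and continuous. The piecewise order is zero, with $U$ the complement of the Cantor set.
\end{example}

In both examples the log-likelihood ratios span an infinite-dimensional space, so neither family is exponential of any finite order.

\section{Characterization of Lipschitz data reduction}\label{sec:results}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass} holds and that $n>k\ge1$. If a locally Lipschitz map $T:\Omega^n\to\R^k$ is sufficient, then $\cP$ is piecewise exponential of order at most $k$.
\end{theorem}

The classical proof differentiates \eqref{eq:fact}, which is not possible here. Nor can we use the implicit function theorem, because $DT$ may change rank in every open set. We replace both by a conservation law. Near almost every point of $\Omega$, one observation can be varied while a few others compensate. The compensation is described by a bounded divergence-free vector field along which the log-likelihood ratio is conserved. This yields local boundedness of $f_\theta$ and then, by an induction over the compensating observations, local Lipschitz continuity. If the order exceeded $k$, the same law would produce a singular measure that is nearly invariant under a set of translations of positive measure, which is impossible.

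\subsection{The converse}

\begin{theorem}\label{thm:converse}
Let $\cP$ be piecewise exponential of order at most $r$. For every $n$ there is a Lipschitz sufficient statistic $T:\Omega^n\to\R^{\max(r,1)+1}$. If $r=0$, or if $t$ is infinitely differentiable on $U$, then $T$ can be chosen infinitely differentiable.
\end{theorem}

For every sample size, Example~\ref{ex:normal} therefore has a smooth sufficient statistic in $\R^3$, and Example~\ref{ex:cantor} has one in $\R^2$. So the word ``piecewise'' cannot be removed from Theorem~\ref{thm:main} for any $k\ge2$. Together the two theorems give the following characterization.

\begin{coro}\label{cor:iff}
Under Assumption~\ref{ass}, let $k_n$ be the least $k\geq 1$ for which a sample of size $n$ has a locally Lipschitz sufficient statistic in $\R^k$. The following are equivalent:
\begin{enumerate}
\item[(i)] $k_n<n$ for some $n$;
\item[(ii)] $\sup_n k_n<\infty$;
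\item[(iii)] $\cP$ is piecewise exponential of finite order.
\end{enumerate}
If the piecewise order is $r$, then $\min(n,r)\le k_n\le\max(r,1)+1$ for all $n$.
\end{coro}

\begin{remark}
Both bounds are attained for $n\geq2$. The normal location family has $r=k_n=1$. Example~\ref{ex:normal} with $\sigma$ known has $r=1$, and $k_n=2$ by Hipp's theorem.
\end{remark}

\subsection{When the classical conclusion holds}

The constants $c_i(\theta)$ can differ only if $f_\theta$ varies on a null set. Absolute continuity rules this out.

\begin{coro}\label{cor:ac}
Assume the conditions of Theorem~\ref{thm:main}. If $\Omega$ is an interval and every $f_\theta$ has a locally absolutely continuous version, then $\cP$ is exponential of order at most $k$.
\end{coro}

By Example~\ref{ex:cantor}, continuity of the densities would not be enough. For location families no condition on the density is needed.

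\begin{coro}\label{cor:loc}
Let $p_\theta(x)=p_0(x-\theta)$ for $\theta\in\R$, where $p_0$ is any a.e.\ positive density on $\R$. If a locally Lipschitz statistic of dimension $k<n$ is sufficient, then $\cP$ is exponential of order at most $k$.
\end{coro}

\subsection{Sharpness of the hypotheses}

The condition $n>k$ is necessary, since the sample itself is always sufficient. The next result, a H\"older version of the example of \citet{Denny1964}, concerns the Lipschitz condition.

\begin{proposition}\label{prop:holder}
For every $n$ there is a function $T:[0,1]^n\to\R$ that is H\"older continuous of every order $\alpha<1$ and is sufficient for every family satisfying Assumption~\ref{ass} on $\Omega=(0,1)$.
\end{proposition}

\section{Discussion}\label{sec:disc}

For real observations with a fixed support, bounded-dimensional Lipschitz reduction is possible exactly for piecewise exponential families. The difference from the textbook statement is that two smooth coordinates can record, almost surely, which of countably many cells contains the sample. Theorem~\ref{thm:main} shows that this is the only additional mechanism.

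Two questions are not addressed here. We do not determine, for a general family, which of the two values allowed by Corollary~\ref{cor:iff} the least dimension takes. Our proof also uses that each observation is a single real coordinate, so it does not cover vector-valued observations.

\appendix

\section{Proof of Theorem~\ref{thm:main}}

We use Rademacher's theorem, the area formula, Lipschitz extension, and a.e.\ approximate continuity of measurable functions; see \citet{EvansGariepy1992}. We also use the Lebesgue differentiation theorem for bounded measurable maps into a separable $L^1$ space.

Fix $T$ as in the theorem. Let $\cL$ be the vector space of Borel functions $f:\Omega\to\R$ for which $\sum_{i=1}^n f(x_i)$ is a.e.\ equal to a Borel function of $T(x)$. It contains every $f_\theta$.

\subsection{A conservation law}

\begin{definition}
A \emph{reduced system} consists of a box $B=J_0\times\cdots\times J_j$ with $j\geq 0$ and $J_i\subset\Omega$, a Lipschitz map $Z$ on $B$, and a bounded measurable vector field $b=(b_0,\ldots,b_j)$ on $B$, such that
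\begin{enumerate}
\item[(a)] $\operatorname{div}b=0$ in the sense of distributions, and $(DZ)b=0$ a.e.;
\item[(b)] for every $f\in\cL$, the sum $\sum_{i=0}^j f(z_i)$ is a.e.\ equal to a Borel function of $Z(z)$.
\end{enumerate}
\end{definition}

The restriction of a reduced system to a smaller box is again a reduced system.

When a direction $l\in\{0,\ldots,j\}$ is singled out, we write $y=z_l$. We write $x$ for the other $j$ coordinates and $V=\prod_{i\ne l}J_i$ for their range. The restriction of $b$ to the slice at height $y$ is $b_y=(w_y,v_y)$, where $w_y$ is the component in direction $l$. If $j=0$, then $V$ is a point of mass one. Put
\[
M_l(B)=\{y\in J_l:\ w_y\ne0\text{ in }L^1(V)\}.
\]
A point $y$ is \emph{good} if it is a Lebesgue point of $y\mapsto b_y\in L^1(V;\R^{j+1})$. Almost every $y$ is good. A good point of $M_l(B)$ is called \emph{active}.

The first lemma places an active point in a prescribed set of positive measure. It is the only step that uses $n>k$.

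\begin{lemma}\label{lem:reduce}
For $i=1,\ldots,k+1$, let $A_i\subset O_i\subset\Omega$, where $O_i$ is open and $A_i$ is Borel with $|A_i|>0$. There are indices $i_1<\cdots<i_j<s\le k+1$, with $j\ge0$, and a reduced system with
\[
\overline{J_0}\subset O_s,\qquad \overline{J_c}\subset O_{i_c}\quad(1\le c\le j),
\]
such that $A_s$ contains an active point for direction $0$.
\end{lemma}

\begin{proof}
For $0\le s\le k+1$, let
\[
D_s=O_1\times\cdots\times O_s\times A_{s+1}\times\cdots\times A_{k+1}\times\Omega^{n-k-1}.
\]
Let $\rho_s$ be the essential supremum over $D_s$ of the rank of the first $s$ columns of $DT$. Since $D_{s-1}\subset D_s$, we have $0=\rho_0\le\cdots\le\rho_{k+1}\le k$. Hence $\rho_{s-1}=\rho_s=:j$ for some $s$.

On a set $D\subset D_{s-1}$ of positive measure, one fixed $j\times j$ minor of $DT$ is nonzero. Call its columns $i_1<\cdots<i_j<s$, and let $G_1,\ldots,G_j$ be the components of $T$ that form its rows. The $j+1$ columns $s,i_1,\ldots,i_j$ have rank at most $j$ a.e.\ on $D_s$.

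Choose a countable subset $\cL_0$ of $\cL$ that is dense for local convergence in measure. By Fubini's theorem, we can fix the other $n-j-1$ coordinates so that the following hold on the resulting section $O_s\times O_{i_1}\times\cdots\times O_{i_j}$ of $D_s$:
\begin{itemize}
\item the section of $D$ has positive measure;
\item $T$ is differentiable and the rank bound holds a.e.;
\item the identity defining $\cL$ holds a.e.\ for each $f\in\cL_0$.
\end{itemize}
Take a box $B$, with closure in this section, that meets the section of $D$ in positive measure. Let $Z$ be the restriction of $T$ to $B$. It is Lipschitz. Property (b) holds for $\cL_0$, because the fixed coordinates contribute only a constant. It extends to $\cL$ by taking a.e.\ limits.

Define $b$ by $b\cdot\xi=\det(\xi,\nabla G_1,\ldots,\nabla G_j)$ for $\xi\in\R^{j+1}$, with gradients taken on $B$. For smooth $G$ we have $\operatorname{div}b=0$, by equality of mixed partial derivatives. For Lipschitz $G$ the same follows by mollification, since the gradients converge boundedly a.e. The rank bound gives $(DZ)b=0$. Finally, $b_0$ is the chosen minor. It is nonzero on the section of $D$, where $z_0\in A_s$. Thus $|A_s\cap M_0(B)|>0$.
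\end{proof}

\begin{lemma}\label{lem:flux}
Let $b$ and $Z$ satisfy (a) on $B$, and single out a direction. Suppose that $S(x,y)=H(x)+F(y)$, with values in $\R^e$, is a.e.\ a Borel function of $Z$. Let $y<y'$ be good points at which $F$ is approximately continuous. Then
\begin{multline}\label{eq:flux}
\int_V\Psi(x,S(x,y'))\,w_{y'}(x)\,dx-\int_V\Psi(x,S(x,y))\,w_y(x)\,dx\\
=\int_y^{y'}\!\!\int_V(\nabla_x\Psi)(x,S(x,u))\cdot v_u(x)\,dx\,du .
\end{multline}
Here $\nabla_x$ acts on the first argument only, $\zeta\in C_c^\infty(V)$, and either
\begin{enumerate}
\item[(i)] $\Psi(x,s)=\zeta(x)\Phi(s)$ with $\Phi$ bounded and Lipschitz; or
\item[(ii)] $e=1$, $S$ is essentially bounded, and $\Psi(x,s)=\zeta(x)\vartheta(s-h(x))$ with $\vartheta$ and $h$ smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
By mollification, $\int b\cdot\nabla\psi=0$ for every Lipschitz $\psi$ with compact support in $B$. Take $\psi=\varphi\,\Gamma(Z)$ with $\varphi\in C_c^\infty(B)$ and $\Gamma$ smooth. As $(DZ)b=0$, we get
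\[
\int_B\Gamma(Z)\,b\cdot\nabla\varphi=0 .
\]
For fixed $\varphi$, the left side integrates $\Gamma$ against a finite signed measure. That measure is therefore zero, and the identity holds for all bounded Borel $\Gamma$. In particular, $\Phi(S)b$ is divergence-free.

Now test with $\varphi=\zeta(x)\tau(y)$. In case (i), this shows that the distributional derivative of $u\mapsto\int_V\Psi(x,S(x,u))w_u\,dx$ is the inner integral on the right of \eqref{eq:flux}. The points $y$ and $y'$ are Lebesgue points of this function, so \eqref{eq:flux} follows.

In case (ii), a polynomial $\vartheta$ makes $\Psi$ a finite sum of products as in (i), on the bounded range of $S$. A general $\vartheta$ is a $C^1$ limit of polynomials on compact intervals.
\end{proof}

\paragraph{Convention.}
Given an active point $y^0$, we fix $\zeta\in C_c^\infty(V)$ with $\int\zeta w_{y^0}=1$ and put $a(y)=\int\zeta w_y$. By \eqref{eq:flux},
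\begin{equation}\label{eq:tv}
\Big|\int\zeta\,\Phi(S(x,y'))\,w_{y'}-\int\zeta\,\Phi(S(x,y))\,w_y\Big|\le L\,|y'-y|
\qquad\text{when }|\Phi|\le1,
\end{equation}
where $L=\|b\|_\infty\|\nabla\zeta\|_{L^1}$. We then fix an open interval $J\subset J_l$ around $y^0$ with $|J|\le1$ and $L|J|\le1/4$. Taking $\Phi=1$ gives $a(y)\ge3/4$ at all good points of $J$. Neither $\zeta$ nor $J$ depends on a member of $\cL$.

\subsection{Local boundedness}

Let $U_0$ be the open set of points having a neighbourhood on which all members of $\cL$ are essentially bounded.

\begin{lemma}\label{lem:bdd}
$|\Omega\setminus U_0|=0$.
\end{lemma}

\begin{proof}
Otherwise, apply Lemma~\ref{lem:reduce} with $A_i=\Omega\setminus U_0$ and $O_i=\Omega$. We obtain an active point $y^0\notin U_0$.

Let $f\in\cL$ and $H(x)=\sum_{i\geq 1}f(x_i)$, so that $S=H(x)+f(y)$. Choose $R$ with $\|b\|_\infty\int_{\{|H|>R\}}|\zeta|\le1/8$. Suppose that $f(y')-f(y)>2R+1$ at two good points of $J$ at which $f$ is approximately continuous. Take a Lipschitz $\Phi:\R\to[0,1]$ that equals $1$ to the left of $f(y)+R$ and $0$ to the right of $f(y)+R+1$. In \eqref{eq:tv}, the integral at $y$ is at least $a(y)-1/8\ge5/8$, and the integral at $y'$ is at most $1/8$. This contradicts $L|J|\le1/4$.

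So every $f\in\cL$ is essentially bounded on $J$. Hence $y^0\in U_0$, a contradiction.
\end{proof}

\subsection{Local Lipschitz continuity}

For a measurable set $Y$ and $0<\delta\le1$, define
\[
[f]_{Y,\delta}=\operatorname*{ess\,sup}_{(y,y')\in Y\times Y}\frac{|f(y)-f(y')|}{\max(|y-y'|,\delta)} .
\]
This quantity is nonincreasing in $\delta$ and is at most $2\|f\|_{L^\infty(Y)}/\delta$. It also bounds the ratio at every pair of density points of $Y$ at which $f$ is approximately continuous. If it stays bounded as $\delta\to0$, then $f$ agrees a.e.\ on $Y$ with a Lipschitz function.

We shall bound the variation of $f$ in one coordinate by its variation in the compensating coordinates. To close this estimate, the next lemma treats the coordinates in a set $I$ as given and eliminates the others by induction.

\begin{lemma}\label{lem:lip}
Consider a reduced system whose sides have compact closure in $U_0$. Let $f\in\cL$, let $I\subset\{0,\ldots,j\}$ and $l\notin I$, and put $N(\delta)=\sum_{i\in I}[f]_{J_i,\delta}$.
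\begin{enumerate}
\item[(a)] For each active point in direction $l$, with $J$ as in the Convention, there is $C<\infty$ such that $[f]_{J,\delta}\le C+CN(\delta)$ for all $\delta\in(0,1]$.
\item[(b)] For each $\varepsilon>0$, the set $M_l(B)$ is, up to a null set, a countable union of measurable sets $Y$, each satisfying
\[
[f]_{Y,\delta}\le C_Y+\varepsilon N(\delta)\qquad(0<\delta\le1)
\]
with some $C_Y<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of indices outside $I\cup\{l\}$, for all reduced systems at once. When there are none, the argument below makes no use of the induction hypothesis.

Fix an active point $y^0$, with $\zeta$ and $J$ as in the Convention. Put $P(\delta)=[f]_{J,\delta}$, which is finite. Let $\eta\in(0,1)$ be a parameter to be chosen. Constants $C_0$, and the constants in $O(\cdot)$, depend only on $B$, $b$ and $\zeta$. Constants $C$ may depend on everything except $\delta$, $y$ and $y'$.

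\medskip\noindent\emph{Step 1: removing positions at which a coordinate does not move.}
For $i\notin I\cup\{l\}$, let $M_i$ be the set $M_i(\cdot)$ for the smaller box $V\times J$, and let $Q_i=J_i\setminus M_i$. On that box, $b_i=0$ a.e.\ where $x_i\in Q_i$. The Lipschitz function $\kappa_i(s)=|Q_i\cap(-\infty,s]|$ has derivative $1_{Q_i}$ a.e. Hence $b\cdot\nabla\{\kappa_i(x_i)\}=0$ a.e., and we may append $\kappa_i(x_i)$ to $Z$.

If $s$ is a density point of $Q_i$, then $\kappa_i$ takes the value $\kappa_i(s)$ only at $s$. So $f1_{Q_i}$ is a.e.\ a Borel function of $\kappa_i$. Put $\tilde f_i=f1_{M_i}$ for these indices, and $\tilde f_i=f$ for $i\in I$. It follows that Lemma~\ref{lem:flux} applies on $V\times J$ to
\[
S(x,y)=H(x)+f(y),\qquad H(x)=\sum_{i\ne l}\tilde f_i(x_i).
\]

\medskip\noindent\emph{Step 2: approximating $H$.}
For $i\notin I\cup\{l\}$, apply the induction hypothesis (b) to the box $V\times J$, the set $I\cup\{l\}$, the direction $i$ and $\varepsilon=\eta$. Choose a set $K_i\subset J_i$ with $|J_i\setminus K_i|\le\eta$ that is a finite union of disjoint compact sets, each contained either in $Q_i$ or in one of the sets supplied by (b). These compact sets are at positive distance from each other, and $\tilde f_i$ is essentially bounded. Therefore
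\[
[\tilde f_i]_{K_i,\delta}\le\Lambda_i(\delta):=C+\eta\{N(\delta)+P(\delta)\}.
\]
For $i\in I$, put $K_i=J_i$ and $\Lambda_i(\delta)=[f]_{J_i,\delta}$. Let $K=\prod_{i\ne l}K_i$ and $\Lambda=\sum_{i\ne l}\Lambda_i$. Then
\begin{equation}\label{eq:Lambda}
|V\setminus K|\le C_0\eta,\qquad \Lambda\le C+C_0N+C_0\eta P,\qquad \delta(\Lambda+P)\le C .
\end{equation}

Fix $\delta$. Consider $s\mapsto\inf_{s'}\{\tilde f_i(s')+\Lambda_i|s-s'|\}$, where $s'$ ranges over the density points of $K_i$ at which $\tilde f_i$ is approximately continuous. This function is $\Lambda_i$-Lipschitz and is within $\Lambda_i\delta$ of $\tilde f_i$ a.e.\ on $K_i$. Truncate it at the essential bound of $f$, mollify at scale $\delta$, and sum over $i$. This gives a smooth function $h$ with
\begin{equation}\label{eq:h}
|h|\le C,\qquad|\nabla h|\le\Lambda,\qquad|H-h|\le2\Lambda\delta\ \text{ a.e.\ on }K .
\end{equation}

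\medskip\noindent\emph{Step 3: a two-point inequality.}
Let $y<y'\leq y+\delta$ be good points of $J$ at which $f$ is approximately continuous. Put $\Delta=f(y')-f(y)$ and $R=(2\Lambda+P)\delta$. Then $|\Delta|\le R\le C$, and we may assume $R>0$. Take a smooth $\vartheta$ with $\vartheta(r)=r$ for $|r|\le R$, $|\vartheta|\le2R$ and $|\vartheta'|\le1$. Apply \eqref{eq:flux} to
\[
\Psi(x,s)=\zeta(x)\,\vartheta\{s-f(y)-h(x)\}.
\]
At $s=S(x,u)$, the argument of $\vartheta$ is $H(x)-h(x)+f(u)-f(y)$. For a.e.\ $x\in K$, it lies in $[-R,R]$ for a.e.\ $u\in[y,y']$, and also for $u=y$ and $u=y'$. Hence the left side of \eqref{eq:flux} equals
\[
\Delta\,a(y')+\int_K\zeta\,(H-h)(w_{y'}-w_y)+O(\eta R),
\]
and the right side equals
\[
-\int_y^{y'}\!\!\int_V\zeta\,\nabla h\cdot v_u\,dx\,du+O(\delta R)+O(\eta\Lambda\delta).
\]
Since $a(y')\ge3/4$, we obtain
\begin{equation}\label{eq:two}
\frac{|\Delta|}{\delta}\le C+C_0\eta(\Lambda+P)+C_0\Lambda\|w_{y'}-w_y\|_{L^1}
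+\frac{2}{\delta}\Big|\int_y^{y'}\!\!\int_V\zeta\,\nabla h\cdot v_u\,dx\,du\Big| .
\end{equation}

\medskip\noindent\emph{Step 4: proof of (a).}
The last two terms of \eqref{eq:two} are at most $C_0\Lambda$. By \eqref{eq:Lambda},
\[
|\Delta|/\delta\le C+C_0N(\delta)+C_0\eta P(\delta).
\]
For a pair of points at distance greater than $\delta$, use this bound with their distance in place of $\delta$, and recall that $N$ and $P$ are nonincreasing. Thus $P\le C+C_0N+C_0\eta P$. If $\eta$ is small enough that $C_0\eta\le1/2$, then
\begin{equation}\label{eq:P}
P\le C+C_0N,\qquad\Lambda+P\le C+C_0N .
\end{equation}
This proves (a).

\medskip\noindent\emph{Step 5: proof of (b).}
By exhaustion, it suffices to find a set $Y$ of positive measure with the required bound inside any given $A\subset M_l(B)$ of positive measure. Take $y^0$ to be an active density point of $A$, so that $|A\cap J|>0$.

Smooth fields are dense in the separable space $L^1(V;\R^{j+1})$, and almost every point is good. So there are a set $Y\subset A\cap J$ of positive measure, a smooth field $\beta=(\beta^w,\beta^v)$ on $\overline V$, and $\delta_0>0$ such that
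\[
\|b_y-\beta\|_{L^1}\le\eta,\qquad\int_{|u-y|\le\delta}\|b_u-b_y\|_{L^1}\,du\le\eta\delta\qquad(y\in Y,\ \delta\le\delta_0).
\]
Let $y,y'\in Y$ be as in Step 3, with $\delta\le\delta_0$. Then $\|w_{y'}-w_y\|_{L^1}\le2\eta$. Replacing $v_u$ by $\beta^v$ changes the last term of \eqref{eq:two} by at most $C_0\eta\Lambda$. After this replacement, integration by parts and \eqref{eq:h} give
\[
\Big|\int_V\zeta\,\nabla h\cdot\beta^v\Big|=\Big|\int_V h\operatorname{div}(\zeta\beta^v)\Big|\le C .
\]
Hence, by \eqref{eq:P},
\[
|\Delta|/\delta\le C+C_0\eta(\Lambda+P)\le C+C_0\eta N(\delta).
\]
For $\delta>\delta_0$ the ratio is bounded by a constant. Treating distant pairs as in Step 4, we get $[f]_{Y,\delta}\le C+C_0\eta N(\delta)$ for all $\delta\in(0,1]$. The constant $C_0$ does not depend on $\eta$, so we may choose $\eta$ at the outset with $C_0\eta\le\varepsilon$.
\end{proof}

Let $U$ be the open set of points having a neighbourhood on which every member of $\cL$ agrees a.e.\ with a Lipschitz function. Then
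\begin{equation}\label{eq:U}
|\Omega\setminus U|=0 .
\end{equation}
Indeed, suppose not. By Lemma~\ref{lem:bdd}, we may apply Lemma~\ref{lem:reduce} with $A_i=U_0\setminus U$ and $O_i=U_0$. This gives an active point outside $U$. Lemma~\ref{lem:lip}(a), with $I=\emptyset$, shows that every $f\in\cL$ is a.e.\ equal to a Lipschitz function on the interval $J$ around that point. Since $J$ does not depend on $f$, this is a contradiction.

From now on, members of $\cL$ are identified with their locally Lipschitz versions on $U$.

\subsection{The bound on the order}

For $F\in\cL^e$ and an open interval $O\subset U$, let $E_F(O)\subset\R^e$ be the linear span of the increments $F(y)-F(y')$ with $y,y'\in O$. This is also the span of the essential range of $F'$ on $O$. As $O$ shrinks to a point $y$, the space $E_F(O)$ is eventually constant. We denote its final value by $E_F(y)$.

\begin{lemma}\label{lem:dim}
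Consider a reduced system whose sides have compact closure in $U$, and let $e\geq1$. Suppose that $F\in\cL^e$ is nonconstant on fewer than $e$ of the intervals $J_1,\ldots,J_j$. Then $E_F(y^0)\ne\R^e$ for every active point $y^0$ in direction $0$.
\end{lemma}

\begin{proof}
The map $H(x)=\sum_{i\ge1}F(x_i)$ is Lipschitz and depends on fewer than $e$ coordinates. Its image is therefore a null set in $\R^e$. For good $y$, let $\nu_y$ be the image under $H$ of the signed measure $\zeta w_y\,dx$. Write $\tau_\xi$ for translation by $\xi\in\R^e$, and put $\mu_y=\tau_{F(y)}\nu_y$. By \eqref{eq:tv},
\[
\|\mu_y-\mu_{y'}\|\le L|y-y'| .
\]
The measure $\mu=\mu_{y^0}$ has total mass one and is carried by a null Borel set $X$.

Suppose that $E_F(y^0)=\R^e$. Put $\eta=1/(4e)$, and shrink $J$ around $y^0$ so that $L|J|\le\eta$. The essential range of $F'$ on $J$ contains a basis of $\R^e$. So there are Borel sets $Y_1,\ldots,Y_e\subset J$ of positive measure, consisting of good points, such that
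\[
\det\{F'(y_1),\ldots,F'(y_e)\}\ne0\qquad\text{on }Y_1\times\cdots\times Y_e .
\]
By separability of $L^1(V)$, we may shrink them further, keeping positive measure, so that $\|\zeta(w_y-w_{y'})\|_{L^1}\le\eta$ whenever $y,y'$ lie in the same $Y_i$. For such a pair and $\xi=F(y')-F(y)$,
\[
\|\tau_\xi\mu-\mu\|\le\|\tau_\xi\mu_y-\mu_{y'}\|+2\eta=\|\nu_y-\nu_{y'}\|+2\eta\le3\eta .
\]
Fix $y_i^*\in Y_i$. The triangle inequality gives $\|\tau_\xi\mu-\mu\|\le3e\eta<1$ for every $\xi$ in
\[
\Big\{\sum_{i=1}^e\big(F(y_i)-F(y_i^*)\big):\ y_i\in Y_i\Big\}.
\]
By the area formula, this set has positive Lebesgue measure.

On the other hand, Fubini's theorem gives $\int|\mu|(X+\xi)\,d\xi=\|\mu\|\,|X|=0$. Thus, for a.e.\ $\xi$, the measures $\tau_\xi\mu$ and $\mu$ are mutually singular, and $\|\tau_\xi\mu-\mu\|=2\|\mu\|\ge2$. This is a contradiction.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
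Let $\mathcal N$ be the space of members of $\cL$ that are locally constant on $U$. We claim that $\dim(\cL/\mathcal N)\le k$. If not, take $F\in\cL^{k+1}$ whose components are linearly independent modulo $\mathcal N$.

For an open interval $O\subset U$ with rational endpoints, put
\[
A(O)=\{y\in O:\ E_F(y)=E_F(O)\}.
\]
These countably many sets are Borel and cover $U$. The spaces $E_F(O)$ with $|A(O)|>0$ together span $\R^{k+1}$. Otherwise a nonzero vector $u$ would be orthogonal to all of them. Then $u^\top F'=0$ a.e.\ on $U$, and so $u^\top F\in\mathcal N$.

We may therefore choose intervals $O^1,\ldots,O^q$ with $|A(O^p)|>0$ such that the spaces
\[
W_p=E_F(O^1)+\cdots+E_F(O^p)
\]
increase strictly from $W_0=\{0\}$ to $W_q=\R^{k+1}$. Put $d_p=\dim W_p-\dim W_{p-1}$, so that $\sum_p d_p=k+1$. Apply Lemma~\ref{lem:reduce} to the list that consists of $d_1$ copies of the pair $(A(O^1),O^1)$, followed by $d_2$ copies of $(A(O^2),O^2)$, and so on.

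Suppose that the resulting index $s$ lies in the $p$th group, so that there is an active point $y^0\in A(O^p)$. Choose a linear map $\pi:\R^{k+1}\to\R^{d_p}$ that vanishes on $W_{p-1}$ and maps $W_p$ onto $\R^{d_p}$. The function $\pi F$ is constant on each of $O^1,\ldots,O^{p-1}$. All the indices $i_c$ are smaller than $s$, so at most $d_p-1$ of them lie in the $p$th group and none lies in a later group. Hence $\pi F$ is nonconstant on fewer than $d_p$ of the intervals $J_1,\ldots,J_j$. But
\[
E_{\pi F}(y^0)=\pi E_F(O^p)=\R^{d_p},
\]
which contradicts Lemma~\ref{lem:dim}. This proves the claim.

Let the components of $t$ be members of $\cL$ that form a basis modulo $\mathcal N$. They are locally Lipschitz on $U$, and there are at most $k$ of them. Each $f_\theta$ equals $\eta(\theta)^\top t$ plus a locally constant function on $U$. With \eqref{eq:U}, this is \eqref{eq:pe}.
\end{proof}

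\section{Proofs of the remaining results}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
If $r=0$, take $r=1$ and $t=0$. Enumerate the connected components of $U^n$ as $C_1,C_2,\ldots$, and put $s(x)=\sum_{i=1}^n t(x_i)$. On $C_m$ define
\[
Z_m(x)=\Big(1,\ m+\frac{1}{1+e^{-s_1(x)}},\ s_2(x),\ldots,s_r(x)\Big)\in\R^{r+1}.
\]
Choose nonnegative functions $\varphi_\nu\in C_c^\infty(C_{m(\nu)})$, $\nu\ge1$, such that the sets $\{\varphi_\nu>0\}$ cover $U^n$. Each product $\varphi_\nu Z_{m(\nu)}$, extended by zero, is bounded and Lipschitz on $\R^n$. Put
\[
T=\sum_\nu\varepsilon_\nu\,\varphi_\nu Z_{m(\nu)},
\]
where the numbers $\varepsilon_\nu>0$ are so small that the series converges in the bounded Lipschitz norm. If $t$ is smooth, choose them so that the $\nu$th term has $C^\nu$ norm at most $2^{-\nu}$. Then $T$ is smooth.

On $C_m$ we have $T=\psi Z_m$ with $\psi>0$. Dividing $T$ by its first coordinate recovers $Z_m(x)$, and hence both $m$ and $s(x)$. By \eqref{eq:pe}, $\sum_i f_\theta(x_i)$ is a.e.\ equal to $\eta(\theta)^\top s(x)$ plus a constant that depends only on $m$ and $\theta$. Since $U^n$ has full measure, \eqref{eq:fact} holds.
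\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Theorem~\ref{thm:main} shows that (i) implies (iii), and Theorem~\ref{thm:converse} that (iii) implies (ii). Clearly (ii) implies (i). If $k_n<n$, then $r\le k_n$ by Theorem~\ref{thm:main}. The upper bound is Theorem~\ref{thm:converse}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ac}]
By \eqref{eq:pe}, any $k+1$ of the functions $f_\theta$ have a nontrivial linear combination that is locally constant on $U$. Its derivative vanishes a.e.\ on $\Omega$. Being locally absolutely continuous on an interval, it is constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:loc}]
Put $\ell=\log p_0$, and fix a point $u$ of the set $U$ given by Theorem~\ref{thm:main}. For every $z\in\R$, the function
\[
r\mapsto\ell(z+r)-\ell(u+r)=f_{u-z}(u+r)
\]
agrees a.e.\ with a Lipschitz function near $r=0$. Subtract the cases $z=x-\theta$ and $z=x$. This shows that $f_\theta$ has a Lipschitz version near every $x\in\R$. Corollary~\ref{cor:ac} now applies.
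\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:holder}]
Put $T_0=0$, $L_0=1$ and $L_l=(\sqrt n+3)2^lL_{l-1}$. Suppose that $T_{l-1}$ is $L_{l-1}$-Lipschitz. Divide $[0,1]^n$ into cubes of side $h_l<1$. Call the concentric closed cube of side $(1-2^{-l})h_l$ in each of them its core.

Assign distinct constants to the cores, each within $h_l$ of the value of $T_{l-1}$ at the centre of its core. Let $\gamma_l>0$ be the least gap between these constants. Distinct cores are at distance at least $2^{-l}h_l$, so this assignment is $L_l$-Lipschitz on the union of the cores. Extend it to an $L_l$-Lipschitz function $T_l$ on $[0,1]^n$. Then
\[
\varepsilon_l:=\|T_l-T_{l-1}\|_\infty\le(2\sqrt n\,L_l+1)h_l .
\]
As $L_l$ does not depend on $h_l$, we can choose $h_l\le 2^{-l}$ so small that $\varepsilon_l\le L_l^{-l}$ and $\varepsilon_l\le2^{-l}\gamma_i/4$ for all $1\le i<l$.

The $\alpha$-H\"older seminorm of $T_l-T_{l-1}$ is at most $(2\varepsilon_l)^{1-\alpha}(2L_l)^\alpha$. This is summable for every $\alpha<1$, so $T=\lim_l T_l$ is H\"older continuous of every such order. Moreover, $\|T-T_l\|_\infty\le\gamma_l/4$, so $T$ separates points in distinct cores of level $l$.

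The cores of level $l$ miss a set of measure at most $n2^{-l}$. By the Borel--Cantelli lemma, almost every point lies in a core at all large levels. Two distinct such points eventually lie in distinct cores. Hence $T$ is one-to-one on a Borel set of full measure. Its inverse there is Borel by the Lusin--Souslin theorem, and \eqref{eq:fact} holds for every family.
\end{proof}

\end{document}
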